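\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\title[An explicit counterexample to the Schr\"odinger maximal estimate]{An explicit counterexample to the Schr\"odinger maximal estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Luc\`a and Rogers that the Schr\"odinger maximal estimate for data in $H^s(\R^n)$ requires $s\ge\frac{n}{2(n+2)}$. The data and times are explicit, and the only arithmetic needed is the expansion of an integer in base~$N$. A small modification recovers Bourgain's sharp condition $s\ge\frac{n}{2(n+1)}$.
\end{abstract}

\maketitle

\section{Introduction}

Let $u$ solve the Schr\"odinger equation $i\partial_tu+\Delta u=0$ on $\R^{n+1}$, with $u(\cdot,0)=u_0$. Carleson's problem asks for which $s$ we have
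\begin{equation}\label{conv}
\lim_{t\to0}u(x,t)=u_0(x)\quad\text{for a.e. }x\in\R^n,\quad\text{whenever }u_0\in H^s(\R^n).
\end{equation}
On the line the answer is $s\ge1/4$, by the work of Carleson \cite{C} and of Dahlberg and Kenig \cite{DK}. Bourgain \cite{B1} discovered that more regularity is needed in high dimensions. Luc\`a and Rogers \cite{LR1} then showed that $s\ge\frac{n}{2(n+2)}$ is necessary when $n\ge3$, and Demeter and Guo \cite{DG} found a second proof. Bourgain \cite{B2} raised the exponent to $\frac{n}{2(n+1)}$; see \cite{P} for a detailed account and \cite{LR2} for a different example. This cannot be improved, as $s>\frac{n}{2(n+1)}$ is sufficient by Du, Guth and Li \cite{DGL} and Du and Zhang \cite{DZ}. Convergence at the endpoint has recently been announced in \cite{O}.

Our purpose is to give a simpler proof of the results of \cite{LR1}, valid for all $n\ge1$.

\begin{corollary}\label{cor}
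The convergence \eqref{conv} fails if $s<\frac12-\frac1{n+2}$.
\end{corollary}

For Schwartz data $f$, the solution is
\begin{equation}\label{sol}
e^{it\Delta}f(x)=\int_{\R^n}\widehat f(\xi)\,e^{2\pi ix\cdot\xi-4\pi^2it|\xi|^2}\,d\xi .
\end{equation}
The Niki\v sin--Stein principle \cite{N,S} shows that \eqref{conv} implies the estimate \eqref{max} below, with the weak $L^2$-norm on the left. We will bound the maximal function from below at every point of the ball, so the following theorem also holds for the weak norm, and Corollary~\ref{cor} follows.

\begin{theorem}[Luc\`a--Rogers]\label{main}
Let $n\ge1$. If there is a constant $C_s$ for which
\begin{equation}\label{max}
\Big\|\sup_{0<t<1}|e^{it\Delta}f|\Big\|_{L^2(B(0,1))}\le C_s\|f\|_{H^s(\R^n)}
\end{equation}
for all Schwartz functions $f$, then $s\ge\frac{n}{2(n+2)}$.
\end{theorem}

Rescaling the example, as in the passage between local and global estimates in~\cite{R}, doubles the exponent.

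\begin{corollary}\label{global}
If \eqref{max} holds with $\R^n$ in place of $B(0,1)$, then $s\ge\frac{n}{n+2}$.
\end{corollary}

The known proofs start from data whose frequencies lie near a lattice, as in Barcel\'o, Bennett, Carbery, Ruiz and Vilela \cite{BBCRV}. The solution is then large on a small set at regularly spaced times, and the difficulty is to make such sets fill a fixed proportion of the ball. Luc\`a and Rogers translate the lattice, so that the sets travel. They prove that a good direction exists by a quantitative ergodic lemma, which uses Fourier series on the torus, an average over the sphere and a bound for the Dirichlet kernel. Demeter and Guo instead combine the pseudoconformal transformation with Dirichlet's approximation theorem and an estimate for an exceptional set. Bourgain uses Gauss sums and the measure of a set of points close to rationals.

We keep the translated lattice of \cite{LR1}, and their way of excluding cancellation in \eqref{sol}. The new step is to write down the translation. Measured in lattice spacings, it is half of
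$$
\theta=(N^{-1},N^{-2},\dots,N^{-n}).
$$
At the $k$th of the special times, the $j$th digit of $k$ in base $N$ then determines the position of the peaks in the $j$th coordinate. As the digits can be chosen independently, the peaks visit every point. There is no averaging, no exceptional set and no loss in the exponent, and the proof of Theorem~\ref{main} uses no outside result. In the last section, which is not needed for the statements above, we obtain the sharp exponent in the same way.

\section{The digit lemma}

The following lemma takes the place of the ergodic lemmas of \cite{LR1,LR2}. The number of multiples is optimal up to a constant, since at least $(N/2)^d$ cubes of side $2/N$ are needed to cover $\R^d/\Z^d$. The one-dimensional case is essentially the observation made for $d=1$ in \cite[Lemma~2.1]{LR2}. In general the multiples of $\theta$ form a lattice of Korobov's type \cite{K}, familiar from numerical integration, and we claim novelty only for their use in this problem.

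\begin{lemma}\label{digit}
Let $d\ge1$ and $N\ge2$ be integers, let $\theta=(N^{-1},\dots,N^{-d})$ and let $y\in\R^d$. Then among any $N^d$ consecutive integers there is a $k$ such that
$$
y-k\theta\in\Z^d+\big(-\tfrac1N,\tfrac1N\big)^d .
$$
\end{lemma}

\begin{proof}
We may suppose that $y\in[0,1)^d$. Let $a_j=\lfloor Ny_j\rfloor\in\{0,\dots,N-1\}$. As $N^d\theta\in\Z^d$, only the class of $k$ modulo $N^d$ matters, and we take
$$
k\equiv a_1+a_2N+\dots+a_dN^{d-1}\pmod{N^d}.
$$
The fractional part of $k\theta_j=k/N^j$ is then $\frac{a_j}{N}+\frac{a_{j-1}}{N^2}+\dots+\frac{a_1}{N^j}$. This lies in the interval $\big[\frac{a_j}N,\frac{a_j+1}N\big)$, and so does $y_j$.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{proof}

Since the $H^s$-norm increases with $s$, we may suppose that $s\ge0$. Let $N$ be a large integer, take $\theta$ as in Lemma~\ref{digit} with $d=n$, and set
$$
R=N^{n+2},\qquad D=R/N,\qquad c=\tfrac1{50n}.
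$$
Our set of frequencies is
$$
\Omega=\bigcup_{\ell\in\Z^n,\ |\ell|\le cN}B(\xi_\ell,c),\qquad\text{where}\quad\xi_\ell=D\big(\ell+\tfrac12\theta\big).
$$
These balls are disjoint and contained in $B(0,R)$, and\footnote{The constants implicit in $\lesssim$ and $\simeq$ may depend on $n$, $s$ and $C_s$, but not on $N$.} $|\Omega|\simeq N^n$. Choose $\widehat f\in C_c^\infty(\Omega)$ with $0\le\widehat f\le1$ and $\int\widehat f\ge\frac12|\Omega|$. Then $f$ is a Schwartz function and
\begin{equation}\label{norm}
\|f\|_{H^s}\lesssim R^s|\Omega|^{1/2}.
\end{equation}

Fix $x\in B(0,1)$. By Lemma~\ref{digit}, there is a $k\in\{1,\dots,N^n\}$ such that
$$
Dx-k\theta\in\Z^n+\big(-\tfrac1N,\tfrac1N\big)^n .
$$
Let $t=k/D^2$, so that $0<t\le1/R$. We claim that the phase $\Phi(\xi)=x\cdot\xi-t|\xi|^2$ is almost constant modulo one on $\Omega$. At the centres of the balls,
\begin{equation}\label{centres}
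\Phi(\xi_\ell)-\Phi(\xi_0)=\ell\cdot(Dx-k\theta)-k|\ell|^2,
\end{equation}
which is within $nc$ of an integer because $|\ell|\le cN$. For $\xi\in B(\xi_\ell,c)$,
\begin{equation}\label{balls}
|\Phi(\xi)-\Phi(\xi_\ell)|=\big|(\xi-\xi_\ell)\cdot\big(x-t(\xi+\xi_\ell)\big)\big|\le c(1+2Rt)\le3c .
\end{equation}
Thus $\Phi(\xi)-\Phi(\xi_0)$ is within $(n+3)c<\frac16$ of an integer for all $\xi\in\Omega$. By \eqref{sol},
\begin{equation}\label{large}
\big|e^{i\frac t{2\pi}\Delta}f(x)\big|\ge\int\widehat f(\xi)\cos\big(2\pi(\Phi(\xi)-\Phi(\xi_0))\big)\,d\xi\ge\tfrac14|\Omega| .
\end{equation}

The maximal function is therefore at least $\frac14|\Omega|$ everywhere in $B(0,1)$. Substituting this and \eqref{norm} into \eqref{max} gives $|\Omega|^{1/2}\lesssim R^s$, that is,
$$
N^{n/2}\lesssim N^{(n+2)s}.
$$
Letting $N\to\infty$, we conclude that $s\ge\frac{n}{2(n+2)}$.\hfill$\Box$

\medskip

For Corollary~\ref{global}, we test the global estimate on $f(R^{-1/2}\,\cdot)$. The times in \eqref{large} are multiplied by $R$, so they remain in $(0,1)$, and the frequencies now lie in $B(0,R^{1/2})$. The $L^2$-norms on both sides gain the same factor $R^{n/4}$. Hence $|\Omega|^{1/2}\lesssim R^{s/2}$, which gives $s\ge\frac n{n+2}$.

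\section{The sharp exponent}

Following \cite{B2,LR2}, we now place the wave packet of Dahlberg and Kenig in the first variable and the lattice in the others. We write $x=(x_1,\bar x)\in\R\times\R^{n-1}$.

\begin{theorem}[Bourgain]
If $n\ge2$ and \eqref{max} holds for all Schwartz functions, then $s\ge\frac{n}{2(n+1)}$.
\end{theorem}

\begin{proof}
We repeat Section~\ref{proof}, taking $\theta$ as in Lemma~\ref{digit} with $d=n-1$, and with $R=N^{2n+2}$, $D=R/N$ and the same $c$. For $\ell\in\Z^{n-1}$ with $|\ell|\le cN$, let $\xi_\ell=\big(\frac12R,\,D(\ell+\frac12\theta)\big)$, and let $\Omega$ be the union of the disjoint sets
$$
\xi_\ell+\big\{v\,:\,|v_1|<cR^{1/2},\ |\bar v|<c\big\}.
$$
Then $\Omega\subset B(0,R)$ and $|\Omega|\simeq R^{1/2}N^{n-1}=N^{2n}$. We choose $f$ as before.

Fix $x\in B(0,1)$ with $x_1>0$. Lemma~\ref{digit} provides an integer $k$ with
$$
0<k-N^{2n}x_1\le N^{n-1}\qquad\text{and}\qquad D\bar x-k\theta\in\Z^{n-1}+\big(-\tfrac1N,\tfrac1N\big)^{n-1}.
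$$
With $t=k/D^2$ we have $Rt=k/N^{2n}$, so that $|x_1-Rt|\le R^{-1/2}$ and $0<t\le2/R$. The identity \eqref{centres} holds with $\bar x$ in place of $x$, and its right-hand side is again within $nc$ of an integer. For $\xi=\xi_\ell+v$ with $v$ as above, \eqref{balls} becomes
$$
|\Phi(\xi)-\Phi(\xi_\ell)|=\big|v_1(x_1-Rt)-tv_1^2+\bar v\cdot\big(\bar x-t(\bar\xi+\bar\xi_\ell)\big)\big|\le c+2c^2+5c\le7c .
$$
As $(n+7)c<\frac16$, the bound \eqref{large} holds on half of the ball. Thus \eqref{max} again gives $|\Omega|^{1/2}\lesssim R^s$, which now reads $N^n\lesssim N^{(2n+2)s}$, and we let $N\to\infty$.
\end{proof}

\end{document}
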